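\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarque}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\IV}{I(V^{\uparrow})}

\title[Tails of an exponential functional]{A short proof of the tail estimates for the exponential functional of a spectrally negative L\'evy process conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of V\'echambre's theorems on the finiteness, the exponential moments and the two tails of $\int_0^{+\infty}e^{-V^{\uparrow}(t)}dt$, where $V^{\uparrow}$ is a spectrally negative L\'evy process conditioned to stay positive. One martingale gives the Laplace transform on its whole real domain. The inequalities of Markov and Chebyshev then compare the tail at $0$ with an explicit product, with no regularity assumption.
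\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a spectrally negative L\'evy process whose paths are not monotone. Its Laplace exponent $\Psi_V$ is defined by $\E[e^{\lambda V(t)}]=e^{t\Psi_V(\lambda)}$ for $t,\lambda\geq 0$, and $\kappa\geq 0$ is the largest zero of $\Psi_V$. We write $V^{\uparrow}$ for $V$ conditioned to stay positive and started at $0$, as constructed in Section VII.3 of Bertoin \cite{Bertoin}. This paper concerns
\[ \IV:=\int_0^{+\infty}e^{-V^{\uparrow}(t)}dt . \]

The moments and tails of this functional were determined by V\'echambre \cite{Vechambre}, with applications to diffusions in random environments in view. For the exponential moments, the proof in \cite{Vechambre} computes $\E[\IV]$ from the entrance law of $V^{\uparrow}$ and Kendall's identity, and then bounds the higher moments by induction. For the tails, it writes $\IV$ as a random series and analyses the coefficients by excursion theory. The tail at $0$ further requires cutting this series into three parts, a double passage to the limit and, in the regularly varying case, De Bruijn's Tauberian theorem.

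Our aim is to obtain these theorems without any of those steps. The only property of $V^{\uparrow}$ that we need is the classical time reversal identity recalled in Subsection \ref{reversal}, on which \cite{Vechambre} also relies. We use no lemma of \cite{Vechambre}.

The starting point is a power series introduced by Patie \cite{Patie}. By Theorem 2.1 of \cite{Patie}, its reciprocal is the Laplace transform of a first passage time of a self-similar Markov process. By Corollary 1 of Pardo \cite{Pardo}, that passage time has the law of $\IV$. For $\lambda\geq0$, formula \eqref{laplace} below is therefore not new, and the martingale behind it is Patie's. We prove it directly, with no self-similar process, in a way that also covers negative $\lambda$. Our contribution is this shortcut and the elementary passage from the series to the tails. For the general theory of exponential functionals we refer to the survey of Minchev and Savov \cite{MinchevSavov}.

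We now fix the notation. For $u\geq 0$ let $\psi(u):=\Psi_V(\kappa+u)$. This is the Laplace exponent of the spectrally negative L\'evy process $V^{\sharp}$ obtained from $V$ by the change of measure with density $e^{\kappa V(t)}$ (see Section VII.1 of \cite{Bertoin}). The paths of $V^{\sharp}$ are not monotone and $\limsup_{t\to+\infty}V^{\sharp}(t)=+\infty$ almost surely. Hence, for $y>0$,
\[ \tau_y:=\inf\{t\geq0,\ V^{\sharp}(t)\geq y\} \]
is finite, and $V^{\sharp}(\tau_y)=y$. Since $\psi$ is convex, null at $0$ and positive on $]0,+\infty[$, the function $g(u):=\psi(u)/u$ is positive, continuous and non-decreasing on $]0,+\infty[$. We put
\[ b_0:=1,\qquad b_n:=g(1)\cdots g(n),\qquad \varphi_V(r):=\inf\{u>0,\ g(u)>r\}, \]
with $\inf\emptyset=+\infty$. Patie's series is
\[ F(\lambda):=\sum_{n\geq0}\frac{\lambda^n}{\psi(1)\cdots\psi(n)}=\sum_{n\geq0}\frac{\lambda^n}{n!\,b_n}. \]
It is entire because $b_n\geq g(1)^n$. Finally, let $\lambda_*:=\inf\{\lambda>0,\ F(-\lambda)=0\}\in\,]0,+\infty]$.

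\subsection{Results}

The results of \cite{Vechambre} and \cite{Pardo} are numbered as in their arXiv versions. We begin with Theorem 1.1 of \cite{Vechambre}, in a slightly stronger form that includes the endpoint $\Psi_V(\kappa+1)$.

\begin{theo}\label{right}
Almost surely $\IV<+\infty$, and
\begin{equation}\label{moments}
\forall\lambda\leq\Psi_V(\kappa+1),\quad \E\big[e^{\lambda\IV}\big]<+\infty .
\end{equation}
If $K_2:=\Psi_V(\kappa+1)$, there is $K_1>K_2$ such that, for all large $x$,
\begin{equation}\label{righttail}
e^{-K_1x}\leq\Prob\big(\IV\geq x\big)\leq e^{-K_2x}.
\end{equation}
\end{theo}

Our assumption on $V$ excludes a deterministic positive drift. This exclusion is implicit in \cite{Vechambre}, and it is necessary: for such a drift $\IV$ is constant and the lower bound in \eqref{righttail} fails.

The tail at $0$ is governed by the function
\begin{equation}\label{defH}
H(x):=\inf_{n\geq0}x^nb_n=\prod_{k\geq1}\min\big(1,\,x\,g(k)\big),\qquad x>0 .
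\end{equation}
The two expressions agree because $g$ is non-decreasing.

\begin{theo}\label{left}
For every $\delta>1$ and all small $x$,
\[ \tfrac12\,H(x/\delta)\leq\Prob\big(\IV\leq x\big)\leq H(\delta x). \]
\end{theo}

The closest earlier estimate is Proposition 1.11 of \cite{Vechambre}, which involves the integral in \eqref{integral} below without the integer part. It is deduced from the fine asymptotics of Patie and Savov \cite{PatieSavov} for the unconditioned functional, and it assumes that $V$ has unbounded variation and does not oscillate. Theorem \ref{left} needs neither assumption. The numbers $b_n$ appear in Bertoin and Yor \cite{BertoinYor} as moments of the self-similar process mentioned above.

To state the consequences, let $\sigma$ be the supremum of the $\alpha$ such that $\lambda^{-\alpha}\Psi_V(\lambda)\to+\infty$ as $\lambda\to+\infty$, and let $\beta$ be the infimum of the $\alpha$ such that $\lambda^{-\alpha}\Psi_V(\lambda)\to0$. Both lie in $[1,2]$.

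\begin{cor}\label{consequences}
Write $L(x):=-\log\Prob(\IV\leq x)\in[0,+\infty]$ and let $\alpha>1$, $c>0$, $C>0$. The limits below are taken as $x\to0$.
\begin{enumerate}
\item If $\Psi_V(\lambda)\leq C\lambda^{\alpha}$ for large $\lambda$, then $\liminf\,(Cx)^{1/(\alpha-1)}L(x)\geq\alpha-1$.
\item If $\Psi_V(\lambda)\geq c\lambda^{\alpha}$ for large $\lambda$, then $\limsup\,(cx)^{1/(\alpha-1)}L(x)\leq\alpha-1$.
\item If $\beta'>\beta$, then $x^{1/(\beta'-1)}L(x)\to+\infty$. If $1<\sigma'<\sigma$, then $x^{1/(\sigma'-1)}L(x)\to0$.
\item If $\Psi_V(\lambda)\sim C\lambda^{\alpha}$ at $+\infty$, then $L(x)\sim(\alpha-1)(Cx)^{-1/(\alpha-1)}$.
\item If $\Psi_V$ is regularly varying at $+\infty$ with index $\alpha$, then $L(x)\sim(\alpha-1)\,\varphi_V(1/x)$.
\end{enumerate}
\end{cor}

Points (1) and (2) give Theorem 1.2 of \cite{Vechambre}. In (2), the constant $\alpha^{\alpha/(\alpha-1)}$ obtained there is lowered to $\alpha-1$, which is optimal by (4). Points (3), (4) and (5) are respectively Theorem 1.4, Corollary 1.6 and Theorem 1.5 of \cite{Vechambre}. We do not revisit the parts of that paper on the density, on unconditioned processes, or on processes with positive jumps.

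Section \ref{prelim} computes the Laplace transform of $\IV$. Theorem \ref{right} is proved in Section \ref{secright}, and Theorem \ref{left} and its corollary in Section \ref{secleft}.

\subsection{The Brownian example}

If $V$ is a standard Brownian motion with drift $-\kappa/2$, where $\kappa\geq0$, then $g(u)=(u+\kappa)/2$ and
\[ F(\lambda)=\Gamma(1+\kappa)\sum_{n\geq0}\frac{(2\lambda)^n}{n!\,\Gamma(1+\kappa+n)}. \]
Formula \eqref{laplace} becomes the Bessel function formula recalled in \cite{Vechambre}. We get $\lambda_*=j_{\kappa}^2/8$, where $j_{\kappa}$ is the first positive zero of $J_{\kappa}$. Also $\varphi_V(r)=(2r-\kappa)^+$, so that $L(x)\sim2/x$.

\section{Preliminary results on $V^{\uparrow}$}\label{prelim}

\subsection{Time reversal}\label{reversal}

For $y>0$ let $\mathcal{R}_y:=\sup\{t\geq0,\ V^{\uparrow}(t)\leq y\}$, which increases to $+\infty$ with $y$. Theorem VII.18 of \cite{Bertoin} states that the processes
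\[ \big(V^{\uparrow}(t),\ 0\leq t<\mathcal{R}_y\big)\quad\text{and}\quad\big(y-V^{\sharp}((\tau_y-t)-),\ 0\leq t<\tau_y\big) \]
have the same law. Therefore, as already noted in \cite{Vechambre},
\begin{equation}\label{reverse}
A^y:=\int_0^{\tau_y}e^{V^{\sharp}(t)-y}dt\ \overset{\mathcal{L}}{=}\ \int_0^{\mathcal{R}_y}e^{-V^{\uparrow}(t)}dt ,
\end{equation}
and the right-hand side increases to $\IV$ as $y\to+\infty$.

\subsection{Laplace transform of $\IV$}

\begin{prop}\label{proplaplace}
The variable $\IV$ is almost surely finite, and
\begin{equation}\label{laplace}
\forall\lambda>-\lambda_*,\quad\E\big[e^{-\lambda\IV}\big]=\frac1{F(\lambda)} .
\end{equation}
\end{prop}

\begin{proof}
Fix $\lambda>-\lambda_*$ and $y>0$. Put
\[ U(t):=e^{V^{\sharp}(t\wedge\tau_y)-y}\in\,]0,1],\qquad A(t):=\int_0^{t\wedge\tau_y}U(s)ds\in[0,t]. \]
For each integer $n\geq0$, the process $e^{nV^{\sharp}(t)}-\psi(n)\int_0^te^{nV^{\sharp}(s)}ds$ is a martingale, since $V^{\sharp}$ has stationary independent increments and $\E[e^{nV^{\sharp}(t)}]=e^{t\psi(n)}$. By optional stopping, so is
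\[ U(t)^n-\psi(n)\int_0^tU(s)^{n-1}dA(s). \]
Multiply by $\lambda^n/(\psi(1)\cdots\psi(n))$ and sum over $n$, recalling that $\psi(0)=0$. On bounded time intervals the series converges uniformly in time and in the sample point. Hence
\[ N(t):=F(\lambda U(t))-\lambda\int_0^tF(\lambda U(s))\,dA(s) \]
is a martingale. Integration by parts gives $d\big(e^{-\lambda A}F(\lambda U)\big)=e^{-\lambda A}dN$. So $e^{-\lambda A}F(\lambda U)$ is a local martingale, bounded on bounded time intervals, and
\begin{equation}\label{stopped}
\forall t\geq0,\quad\E\big[e^{-\lambda A(t)}F(\lambda U(t))\big]=F(\lambda e^{-y}).
\end{equation}

For $t\geq\tau_y$ we have $U(t)=1$ and $A(t)=A^y$. Since $\lambda>-\lambda_*$, the function $F$ is positive on the closed segment joining $0$ and $\lambda$. Fatou's lemma in \eqref{stopped} thus shows that $e^{-\lambda A^y}$ is integrable. The integrand in \eqref{stopped} is at most a constant times $1+e^{-\lambda A^y}$, so dominated convergence gives
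\[ \E\big[e^{-\lambda A^y}\big]=F(\lambda e^{-y})/F(\lambda). \]
Now use \eqref{reverse} and let $y\to+\infty$. For $\lambda\in\,]-\lambda_*,0[$, monotone convergence gives \eqref{laplace}, and in particular $\IV<+\infty$ almost surely. For $\lambda\geq0$, \eqref{laplace} follows by bounded convergence.
\end{proof}

\section{Finiteness and exponential moments: Proof of Theorem \ref{right}}\label{secright}

Finiteness is part of Proposition \ref{proplaplace}. For $0<\lambda\leq\psi(1)$, the series $F(-\lambda)$ is alternating. The ratio of the moduli of its terms of ranks $n$ and $n-1$ is $\lambda/\psi(n)\leq1/n$. Grouping the terms in pairs gives $F(-\lambda)>0$. By continuity,
\[ \lambda_*>\psi(1)=\Psi_V(\kappa+1), \]
so \eqref{moments} follows from \eqref{laplace}. Markov's inequality, with an exponent in $]\psi(1),\lambda_*[$, gives the upper bound in \eqref{righttail}.

For the lower bound, we let $V^{\sharp}$ return to $0$ many times before $\tau_y$. As $V^{\sharp}$ is not monotone, there is $s>0$ with $\Prob(V^{\sharp}(s)<0)>0$. Fix $y$ so large that the event
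\[ B:=\Big\{V^{\sharp}(s)<0,\ \sup_{[0,s]}|V^{\sharp}|<y\Big\} \]
has probability $p>0$. The stopping time $\rho:=\inf\{t\geq s,\ V^{\sharp}(t)\geq0\}$ is finite. On $B$ we have $\rho<\tau_y$, and $V^{\sharp}(\rho)=0$ because there are no positive jumps. Also on $B$,
\[ \int_0^{\rho}e^{V^{\sharp}(t)-y}dt\geq se^{-2y}=:\epsilon . \]
The strong Markov property at $\rho$ gives $\Prob(A^y\geq x+\epsilon)\geq p\,\Prob(A^y\geq x)$ for all $x\geq0$. Hence $\Prob(A^y\geq n\epsilon)\geq p^n$ for all $n$. By \eqref{reverse},
\[ \Prob\big(\IV\geq x\big)\geq\Prob(A^y\geq x)\geq p^{1+x/\epsilon}, \]
and any $K_1>\max(K_2,\epsilon^{-1}\log(1/p))$ is suitable. \qed

\begin{remarque}
The lower bound forces $\lambda_*<+\infty$. Letting $\lambda$ decrease to $-\lambda_*$ in \eqref{laplace}, we see that $\E[e^{\lambda\IV}]$ is finite exactly when $\lambda<\lambda_*$. So $\Psi_V(\kappa+1)$ is never the critical exponent, as was observed in \cite{Vechambre} for Brownian motion.
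\end{remarque}

\section{Asymptotic tail at $0$}\label{secleft}

In this section we write $I$ for $\IV$.

\subsection{Proof of Theorem \ref{left}}

Fix $\delta>1$.

\medbreak
\noindent\emph{Upper bound.} Use Markov's inequality and \eqref{laplace} with $\lambda=n/x$, and keep only the term of rank $n$ in $F(\lambda)$. This gives
\[ \forall n\geq1,\quad\Prob(I\leq x)\leq\frac{e^{n}}{F(n/x)}\leq\frac{e^n\,n!}{n^n}\,x^nb_n . \]
By Stirling's formula there is $n_0\geq1$ such that $e^nn!/n^n\leq\delta^n$ for all $n\geq n_0$. If $\delta x\,g(n_0)\leq1$, the sequence $(\delta x)^nb_n$ is non-increasing up to rank $n_0$. For such $x$,
\[ \Prob(I\leq x)\leq\inf_{n\geq n_0}(\delta x)^nb_n=H(\delta x). \]

\medbreak
\noindent\emph{Lower bound.} If $g$ is bounded, then $H$ vanishes near $0$ and there is nothing to prove. Assume that $g$ is unbounded, so that $H>0$ everywhere by \eqref{defH}. Since $H(x)\leq x^nb_n$ for every $n$, we have
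\begin{equation}\label{key}
\forall x>0,\ \forall\lambda\geq0,\quad H(x)F(\lambda)\leq\sum_{n\geq0}\frac{(\lambda x)^n}{n!}=e^{\lambda x}.
\end{equation}

We combine this with Cram\'er's exponential change of measure. For $\lambda>0$, \eqref{laplace} shows that $d\Prob_{\lambda}:=F(\lambda)e^{-\lambda I}d\Prob$ defines a probability. Under $\Prob_{\lambda}$, the variable $I$ has mean $\mu(\lambda):=F'(\lambda)/F(\lambda)$ and variance $-\mu'(\lambda)$.

The number $m(\lambda):=\lambda\mu(\lambda)$ is the mean of the law on the non-negative integers with weights $\lambda^n/(n!\,b_nF(\lambda))$, and $\lambda m'(\lambda)$ is the variance of this law. So $m'\geq0$, which can be written $-\mu'\leq\mu^2/m$. Each fixed weight tends to $0$ as $\lambda\to+\infty$, so $m(\lambda)\to+\infty$. Put $\eta:=(\delta-1)/(\delta+1)$. By Chebyshev's inequality there is $\lambda_0>0$ such that
\begin{equation}\label{cheb}
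\forall\lambda\geq\lambda_0,\quad\Prob_{\lambda}\big(|I-\mu(\lambda)|>\eta\mu(\lambda)\big)\leq\frac1{\eta^2m(\lambda)}\leq\frac12 .
\end{equation}

The function $\mu$ is continuous, positive and non-increasing. It tends to $0$ at $+\infty$: if $\mu\geq a>0$ everywhere, then $F(\lambda)\geq e^{a\lambda}$, which contradicts \eqref{key} with $x=a/2$. So for any $x\leq\mu(\lambda_0)$ we can choose $\lambda\geq\lambda_0$ with $(1+\eta)\mu(\lambda)=x$. Then $(1-\eta)\mu(\lambda)=x/\delta$. Using \eqref{cheb}, the definition of $\Prob_{\lambda}$ and \eqref{key} in turn, we obtain
\[ \frac12\leq\Prob_{\lambda}(x/\delta\leq I\leq x)\leq F(\lambda)e^{-\lambda x/\delta}\,\Prob(I\leq x)\leq\frac{\Prob(I\leq x)}{H(x/\delta)} . \]
This is the lower bound. \qed

\subsection{Proof of Corollary \ref{consequences}}

As $g$ is continuous and non-decreasing, $g(k)\leq r$ if and only if $k\leq\varphi_V(r)$. Taking logarithms in \eqref{defH} therefore gives
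\begin{equation}\label{integral}
G(x):=-\log H(x)=\sum_{k\geq1,\ g(k)\leq1/x}\ \int_{g(k)}^{1/x}\frac{dr}{r}=\int_0^{1/x}\frac{\lfloor\varphi_V(r)\rfloor}{r}\,dr .
\end{equation}
The integrand vanishes for $r<g(1)$. Theorem \ref{left} says that, for each $\delta>1$ and all small $x$,
\begin{equation}\label{sandwich}
G(\delta x)\leq L(x)\leq G(x/\delta)+\log2 .
\end{equation}
Put $q:=1/(\alpha-1)$.

(1) Let $C'>C$. For large $u$ we have $g(u)\leq C'u^{\alpha-1}$, so $\varphi_V(r)\geq(r/C')^q$ for large $r$. By \eqref{integral}, $G(x)\geq(\alpha-1+o(1))(C'x)^{-q}$. Insert this in \eqref{sandwich}, then let $\delta\to1$ and $C'\to C$.

(2) For large $u$ we have $g(u)\geq cu^{\alpha-1}$, so $\varphi_V(r)\leq(r/c)^q$ for large $r$. By \eqref{integral}, $G(x)\leq(\alpha-1+o(1))(cx)^{-q}$. Insert this in \eqref{sandwich} and let $\delta\to1$.

(3) Apply (1) with $\alpha=\beta'$ and $C$ arbitrarily small, and (2) with $\alpha=\sigma'$ and $c$ arbitrarily large.

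(4) Apply (1) and (2) with constants arbitrarily close to $C$.

(5) The function $g$ is regularly varying with index $\alpha-1>0$. Its generalized inverse $\varphi_V$ is thus regularly varying with index $q$ (Theorem 1.5.12 of \cite{BGT}), and so is $\lfloor\varphi_V\rfloor\sim\varphi_V$. For a locally bounded function $f$ that is regularly varying with index $q>0$, Karamata's integration formula (Proposition 1.5.8 of \cite{BGT}) reads $\int_1^Rf(r)\,dr/r\sim f(R)/q$ as $R\to+\infty$. Hence $G(x)\sim(\alpha-1)\varphi_V(1/x)\to+\infty$, and $G(\delta^{\pm1}x)\sim\delta^{\mp q}G(x)$. Letting $\delta\to1$ in \eqref{sandwich} gives $L(x)\sim G(x)$. \qed

\begin{thebibliography}{9}

\bibitem{Bertoin}
J.~Bertoin. \emph{L\'evy Processes}. Cambridge Tracts in Mathematics 121, Cambridge University Press, 1996.

\bibitem{BertoinYor}
J.~Bertoin and M.~Yor. On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes. \emph{Ann. Fac. Sci. Toulouse Math.} 11 (2002), 33--45.

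\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{MinchevSavov}
M.~Minchev and M.~Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114.

\bibitem{Pardo}
J.~C. Pardo. The upper envelope of positive self-similar Markov processes. \emph{J. Theoret. Probab.} 22 (2009), 514--542. arXiv:math/0703071.

\bibitem{Patie}
P.~Patie. Infinite divisibility of solutions to some self-similar integro-differential equations and exponential functionals of L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 667--684. arXiv:math/0605453.

\bibitem{PatieSavov}
P.~Patie and M.~Savov. Spectral expansions of non-self-adjoint generalized Laguerre semigroups. \emph{Mem. Amer. Math. Soc.} 272 (2021).

\bibitem{Vechambre}
G.~V\'echambre. Exponential functionals of spectrally one-sided L\'evy processes conditioned to stay positive. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 620--660. arXiv:1507.02949.

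\end{thebibliography}

\end{document}
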